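# A short proof of the shape theorem for the contact process in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the asymptotic shape theorem of Garet and Marchand for the contact process in a stationary random environment. We keep the starting site infected forever, and we average over the dynamics before using any ergodic theorem. In every fixed environment, on survival, the infection time of $x$ turns out to be within $|x|^{1/2+o(1)}$ of its distance to the origin for a metric that depends only on the environment. Kingman's theorem, applied to this metric, gives the shape.

*AMS subject classifications:* 60K35, 82B43.

*Keywords:* contact process, random environment, shape theorem, subadditivity, martingale.

## 1. Introduction

This paper offers a short route to the shape theorem for the contact process in random environment on $\mathbb Z^d$. In this model each edge $e$ carries a rate $\lambda_e$, drawn once and for all from a stationary ergodic law. The infection crosses $e$ at rate $\lambda_e$, and infected sites recover at rate $1$. Suppose that the rates lie in a compact subinterval of $(\lambda_c,\infty)$, where $\lambda_c$ is the critical value of the classical process. Garet and Marchand [11] proved that, on survival, the set $H_t$ of sites infected by time $t$ almost surely satisfies

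$$(1-\varepsilon)tA_\mu\subset H_t+[0,1]^d\subset(1+\varepsilon)tA_\mu\qquad\text{for large }t,$$

where $A_\mu$ is the unit ball of a deterministic norm. They found the same shape for the coupled zone and for their essential hitting times. We prove all three statements.

Since Richardson [19], shape theorems have usually been derived from subadditivity. When extinction is impossible, Kingman's theorem [16] often applies directly; see Boivin [4] for stationary first-passage percolation. For the classical contact process, hitting times can be infinite. Durrett and Griffeath [10] treated large rates by the superconvolutive method of Kesten and Hammersley [12], which Birkner, Callegaro and Černý [3] recently applied to non-monotone models in dimension one. The whole supercritical phase was covered by Bezuidenhout and Grimmett [2] and Durrett [9].

A random environment adds an obstacle: fixing it destroys stationarity, and averaging over it destroys the Markov property. The solution in [11] is a regeneration time $\sigma(x)$, the essential hitting time. One proves that the associated random space-time shift is ergodic, bounds the lack of subadditivity of $\sigma$, and establishes a new almost subadditive ergodic theorem. Essential hitting times have since been the standard tool [7, 8, 14, 18].

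We use the Markov property and stationarity one after the other. Let $T(x,y)$ be the time needed to infect $y$ when $x$ is kept infected forever. It is finite without any conditioning. The proof has three steps.

- In a fixed environment, two infection paths that come close to each other in space can be joined, provided that the second starts a little after the first ends.
- Consequently, $T$ is concentrated around its quenched mean $m_\lambda$, and $m_\lambda$ is close to a metric. The same gluing property compares $T$ with the times in the shape theorem.
- This metric is a stationary function of the environment alone, so Kingman's theorem applies to it.

We need no regeneration structure, no random shift and no new ergodic theorem. Besides the theorems of Kingman and Burkholder, we quote only two exponential estimates for the *classical* contact process, (11) and (12) below. Both are also inputs in [11].

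Several ingredients are borrowed. Martingale bounds for passage times are due to Kesten [15], and our martingale, which reveals the growth in chronological order, is close to that of Aldous [1]. The proof of the gluing property adapts the forward and backward restarts of [10] and [11, Section 6]. The appendix is a metric variant of the de Bruijn–Erdős lemma [5].

## 2. Model and results

### 2.1. Environment

We write $|\cdot|$ for the sup norm, $B_n=\{x\in\mathbb Z^d:|x|\le n\}$, and $\mathbb E^d$ for the set of nearest-neighbor edges. Fix $\lambda_c<\lambda_{\min}\le\lambda_{\max}<\infty$. An environment is an element $\lambda$ of $\Lambda=[\lambda_{\min},\lambda_{\max}]^{\mathbb E^d}$, and its translates are given by $(x.\lambda)_e=\lambda_{x+e}$.

Let $\nu$ be a translation invariant probability measure on $\Lambda$. We assume that every event invariant under all translations has probability $0$ or $1$. This follows from the hypothesis of [11], which requires a dense cone of ergodic directions.

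The positive constants $c,C,C_p$ may change from line to line. They never depend on $\lambda$ or on the sites involved.

### 2.2. Graphical construction

We use Harris's construction [13] with time running over $\mathbb R$. Under $\mathbb P_\lambda$, each site carries a Poisson process of *crosses* of rate $1$, and each edge $e$ carries a Poisson process of *bridges* of rate $\lambda_e$. These processes are independent. Let $\mathcal F_t$ be generated by the marks in $(0,t]$, and let $\|\cdot\|_p$ be the norm of $L^p(\mathbb P_\lambda)$.

An *open path* is a right-continuous step function $\gamma:[s,t]\to\mathbb Z^d$ that jumps only along bridges and meets no cross during $(s,t]$. Its *duration* $t-s$ may be zero. We write $(x,s)\to(y,t)$ if some open path has $\gamma(s)=x$ and $\gamma(t)=y$. The contact process started from $A\subset\mathbb Z^d$ is

$$\xi_t^A=\{y:(x,0)\to(y,t)\text{ for some }x\in A\}.$$

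A point $(x,s)$ *survives* if open paths of arbitrarily large duration start from it.

The measure $\mathbb P_\lambda$ is invariant under translations and reflections of time. A reflection reverses open paths, up to the convention at jump times. A spatial translation by $x$ turns $\mathbb P_\lambda$ into $\mathbb P_{x.\lambda}$. We set

$$\overline{\mathbb P}_\lambda=\mathbb P_\lambda(\,\cdot\mid(0,0)\text{ survives}),\qquad\overline{\mathbb P}=\int\overline{\mathbb P}_\lambda\,d\nu(\lambda).$$

### 2.3. Hitting times and coupled zone

The hitting time of $x$ is $t(x)=\inf\{t\ge0:x\in\xi^0_t\}$.

To state the full theorem, we recall the essential hitting time of [11]. Put $u_0=v_0=0$. For $k\ge1$, let $u_k=\inf\{t\ge v_{k-1}:x\in\xi_t^0\}$, and let $v_k$ be the time at which the process started from $(x,u_k)$ dies out, with $v_k=\infty$ if $u_k=\infty$. Then

$$\sigma(x)=u_{K(x)},\qquad K(x)=\min\{k\ge0:v_k=\infty\text{ or }u_{k+1}=\infty\}.$$

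Consider the nondecreasing families of sets

$$H_t=\{x:t(x)\le t\},\qquad G_t=\{x:\sigma(x)\le t\},$$

$$K'_t=\{x:\text{for all }s\ge t,\ x\in\xi^0_s\Leftrightarrow x\in\xi_s^{\mathbb Z^d}\},$$

and let $\kappa(x)=\inf\{t:x\in K'_t\cap G_t\}$. A tilde over a set means that $[0,1]^d$ has been added to it.

### 2.4. Organization of the paper and results

Our goal is Theorem 3 of [11].

**Theorem 1 (Asymptotic shape theorem).** *There is a norm $\mu$ on $\mathbb R^d$, with unit ball $A_\mu$, such that for every $\varepsilon\in(0,1)$, $\overline{\mathbb P}$-a.s., for all large $t$,*

$$(1-\varepsilon)A_\mu\subset\frac{\tilde K'_t\cap\tilde G_t}{t}\subset\frac{\tilde G_t}{t}\subset\frac{\tilde H_t}{t}\subset(1+\varepsilon)A_\mu.\tag{1}$$

*Moreover, $\overline{\mathbb P}$-a.s., $t(x)$ and $\sigma(x)$ are both $\mu(x)+o(|x|)$ as $|x|\to\infty$.*

We deduce it in Section 5 from the following result, proved in Sections 3 and 4. This result holds in every environment and does not involve $\nu$.

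**Theorem 2.** *There are metrics $\delta_\lambda$ on $\mathbb Z^d$, measurable in $\lambda\in\Lambda$, such that*

$$c|x-y|\le\delta_\lambda(x,y)\le C|x-y|,\qquad\delta_{z.\lambda}(x,y)=\delta_\lambda(x+z,y+z),\tag{2}$$

*with the following property. For every $\lambda\in\Lambda$ and $\beta\in(1/2,1)$, $\overline{\mathbb P}_\lambda$-a.s., we have $t(x)\le\sigma(x)\le\kappa(x)<\infty$ for all $x$, and*

$$t(x)=\delta_\lambda(0,x)+O(|x|^\beta),\qquad\kappa(x)=\delta_\lambda(0,x)+O(|x|^\beta)\qquad\text{as }|x|\to\infty.\tag{3}$$

The proof relies on two propositions. They are established in Section 6, independently of Sections 3–5. The first collects routine bounds.

**Proposition 3.** *There are $\rho,M>0$ such that the following hold under every $\mathbb P_\lambda$, for all sites $x,y$.*

*(a) The point $(x,0)$ survives with probability at least $\rho$.*

*(b) Let $I$ be a time interval of length $t$, and let $k\ge Mt$ be an integer. The probability that some open path with times in $I$ starts at the site $x$ and makes at least $k$ jumps is at most $e^{-k}$.*

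*(c) If $n\ge\max(1,|x-y|)$, then $\mathbb P_\lambda\big((x,0)\to(y,Mn)\big)\ge\rho^2/2$.*

For the second, let $n$ be a large integer and set

$$\ell=\lceil(\log n)^2\rceil,\qquad L=2\ell^2,\qquad r=\ell^3,\qquad D=\ell^4,\qquad W=B_{n^2}\times[0,n^2].\tag{4}$$

An open path is *long* if its duration is at least $L$. An event depending on $n$ holds *with overwhelming probability* (w.o.p.) if, for every $p$, its complement has probability $O(n^{-p})$, uniformly in $\lambda$ and in any other parameter. A failure probability $Ce^{-c\ell}$ is small enough for this, and the notion is preserved by intersecting polynomially many events.

**Proposition 4 (Gluing).** *W.o.p., the following hold for all $(y,t),(y',t')\in W$.*

*(i) Every open path through $(y,t)$ stays within distance $r$ of $y$ at all its times in $[t-L,t+L]$.*

*(ii) If a long path starts from $(y,t)$, then $(y,t)$ survives.*

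*(iii) Suppose that*

$$(x,s)\to(y,t),\qquad(y',t')\to(z,u),\qquad|y-y'|\le r,\qquad t'\ge t+D.$$

*Then $(x,s')\to(z,u')$ for some $s'\in[s,s+L]$ and $u'\in[u-L,u]$. Moreover, we can choose them so that $s'=s$ if the first path is long, and $u'=u$ if the second path is long.*

## 3. Properties of the source times

For a finite nonempty set $A$, a site $z$ and a time $s\ge0$, define the *source time*

$$T_s(A,z)=\inf\{t\ge0:(x,s')\to(z,s+t)\text{ for some }x\in A,\ s'\ge s\}.$$

This is the time needed to infect $z$ when $A$ is kept infected from time $s$ on. A finite infimum is attained, since the bridges adjacent to $z$ form a locally finite set. The variable $T_s(A,z)$ is nonincreasing in $A$, it is independent of $\mathcal F_s$, and its law does not depend on $s$. We write

$$T=T_0,\qquad m(A,z)=m_\lambda(A,z)=\mathbb E_\lambda T(A,z),$$

and we omit braces around singletons. The environment is fixed until the end of Section 4. As all estimates are uniform in $\lambda$, we may always move one site to the origin.

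### 3.1. First properties

**Lemma 5.** *We have $m(x,y)=m(y,x)$ and $c|x-y|\le m(x,y)\le C|x-y|$. For $n\ge\max(1,|x-y|)$ and $t\ge0$,*

$$\mathbb P_\lambda(T(x,y)>t)\le Ce^{-ct/n}.\tag{5}$$

*Proof.* The event $\{T(x,y)\le t\}$ says that an open path goes from $x$ to $y$ within the time interval $[0,t]$. Reflecting this interval shows that $T(x,y)$ and $T(y,x)$ have the same law.

The events $\{(x,kMn)\to(y,(k+1)Mn)\}$, $k\ge0$, are independent. Each has probability at least $\rho^2/2$ by Proposition 3(c). This gives (5) and the upper bound on $m$.

For $x\ne y$, Proposition 3(b) gives $\mathbb P_\lambda(T(x,y)\le|x-y|/M)\le e^{-1}$, hence the lower bound. ∎

Set $N=n\ell$. By (5), if $|x-y|\le n$, then $T(x,y)\le N$ w.o.p. and $\|T(x,y)\|_p\le C_pn$. Exceptional events will be discarded by the following consequence of the Cauchy–Schwarz inequality:

$$\text{if }\|R\|_{2p}=O(n)\text{ and }R=0\text{ w.o.p., then }\|R\|_p\le\|R\|_{2p}\,\mathbb P_\lambda(R\ne0)^{1/(2p)}=O(1).\tag{6}$$

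### 3.2. Restarting from the visited set

Let $V_k=\{y:T(0,y)\le k\}$, and let $U_k$ be the set of sites within distance $r$ of $V_k$. Both sets are a.s. finite and $\mathcal F_k$-measurable. The next lemma says that, up to a delay $D$, only the visited set matters for the future of the growth.

**Lemma 6.** *Let $z\in B_n$ and $T=T(0,z)$. W.o.p., for all integers $0\le k\le N$,*

$$(T\wedge k)+T_{k+1}(U_k,z)\ \le\ T\ \le\ (T\wedge k)+D+T_{k+D}(U_k,z).\tag{7}$$

*Proof.* We may assume that Proposition 4 applies, that $T\le N$, and, by Proposition 3(b), that $U_N\subset B_{n^2}$.

*Lower bound.* A path that adds a site to the visited set during $(k,k+1]$ is in $V_k$ at some time of $[k,k+1]$. So $V_{k+1}\subset U_k$ by Proposition 4(i).

If $T\le k+1$, then $z\in U_k$ and $T_{k+1}(U_k,z)=0$. Otherwise, take an open path from $(0,s)$ to $(z,T)$ with $s\ge0$. At time $\max(s,k+1)$ it is in $V_{k+1}$, so $T_{k+1}(U_k,z)\le T-k-1$. The lower bound follows in both cases.

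*Upper bound.* Put $u=k+D+T_{k+D}(U_k,z)$. There is nothing to prove if $T\le k$ or $u\ge N$. Otherwise, choose a path $(y',t')\to(z,u)$ with $y'\in U_k$ and $t'\ge k+D$. By the definition of $U_k$, there is a path $(0,s)\to(y,t)$ with $0\le s\le t\le k$ and $|y-y'|\le r$. Both $(y,t)$ and $(y',t')$ lie in $W$. Proposition 4(iii) gives $T\le u$. ∎

## 4. Bounds for the fluctuations and for the lack of subadditivity

### 4.1. Fluctuations

**Lemma 7.** *Let $\beta>1/2$ and $z\in B_n$. W.o.p., $|T(0,z)-m(0,z)|\le n^\beta$.*

*Proof.* Fix $p\ge2$. Write $T=T(0,z)$ and $Z_k=\mathbb E_\lambda[T\mid\mathcal F_k]$, so that $Z_0=m(0,z)$.

Fix $k<N$, and let $R\ge0$ be the amount by which (7) fails for this $k$. Since $0\in U_k$, we have $R\le T+T_{k+1}(0,z)$. Thus $\|R\|_p\le C_p$ by (6).

The variables $T\wedge k$ and $U_k$ are $\mathcal F_k$-measurable. The two source times in (7) are otherwise determined by marks after time $k+1$. Hence, with $Y=(T\wedge k)+m(U_k,z)$, conditioning gives

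$$Y-\mathbb E_\lambda[R\mid\mathcal F_j]\ \le\ Z_j\ \le\ Y+D+\mathbb E_\lambda[R\mid\mathcal F_j]\qquad\text{for both }j=k\text{ and }j=k+1.$$

Therefore $\|Z_{k+1}-Z_k\|_p\le D+C_p$.

Burkholder's inequality [6] bounds the $L^p$ norm of a martingale started from $0$ by $C_p$ times the $L^p$ norm of its square function. With Minkowski's inequality, it yields

$$\|Z_N-Z_0\|_p\le C_p\Big(\sum_{k<N}\|Z_{k+1}-Z_k\|_p^2\Big)^{1/2}\le C_pD\sqrt N.$$

Since $T\mathbf 1_{\{T\le N\}}$ is $\mathcal F_N$-measurable, (6) also gives $\|T-Z_N\|_p\le2\|T\mathbf 1_{\{T>N\}}\|_p\le C_p$. Thus

$$\|T-m(0,z)\|_p\le C_p\sqrt n\,\ell^{9/2}.$$

As $p$ is arbitrary, Markov's inequality completes the proof. ∎

### 4.2. Lack of subadditivity

**Lemma 8.** *There is $a>0$ such that, for every $\lambda$ and all $x,y,z$,*

$$m(x,z)\le m(x,y)+m(y,z)+a\sqrt{|x-y|+|y-z|}.\tag{8}$$

*Proof.* Take $x=0$ and $n=|y|+|z-y|$. By Lemma 5, it suffices to treat large $n$.

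The stopping time $k=\lceil T(0,y)\rceil$ satisfies $y\in U_k$, and $k\le N$ w.o.p. So (7) gives, w.o.p.,

$$T(0,z)\le k+D+T_{k+D}(y,z).$$

When this fails, the excess is at most $T(0,z)$, so its mean is $O(1)$ by (6). Summing over the values of $k$ gives $\mathbb E_\lambda T_{k+D}(y,z)=m(y,z)$. Hence $m(0,z)\le m(0,y)+m(y,z)+D+C$, and $D+C=O(\sqrt n)$. ∎

An error of this size can be removed by the following deterministic lemma, proved in the appendix.

**Lemma 9.** *Let $m\ge0$ be a symmetric function on $\mathbb Z^d\times\mathbb Z^d$ that vanishes on the diagonal and satisfies (8). Put $b=5\sqrt2\,a$ and*

$$\delta(x,y)=\inf\sum_{i=1}^k\Big(m(x_{i-1},x_i)+b\sqrt{|x_i-x_{i-1}|}\Big),$$

*where the infimum is over all finite chains $x=x_0,\dots,x_k=y$. Then $\delta$ is a metric, and*

$$m(x,y)\le\delta(x,y)\le m(x,y)+b\sqrt{|x-y|}.\tag{9}$$

Let $\delta_\lambda$ be the metric obtained from $m_\lambda$. It inherits measurability and translation covariance from $m_\lambda$. Together with Lemma 5 and (9), this proves (2).

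### 4.3. From source times to hitting times

*Proof of Theorem 2.* It remains to compare $t$, $\sigma$ and $\kappa$ with $m$. For any site $x$, the strong Markov property at the times $u_k$ and Proposition 3(a) give

$$\mathbb P_\lambda(v_k<\infty)\le(1-\rho)^k.\tag{10}$$

By the Borel–Cantelli lemma, the following therefore hold a.s. for all large $n$:

- the conclusions of Proposition 4;
- for all $x\in B_n$, both $T(0,x)$ and $T_{2D}(0,x)$ are within $n^\beta$ of $m(0,x)$;
- for all $x\in B_n$, $v_\ell=\infty$.

Assume in addition that $(0,0)$ survives. Fix a large $n$ and $x\in B_n$, and put

$$S=2D+T_{2D}(0,x),\qquad w_n=S+2D.$$

Then $w_n=O(n)$, so all the points at which we glue below lie in $W$.

*Step 1: reaching $x$.* By survival, there is a long path $(0,0)\to(y,L)$, and $|y|\le r$ by Proposition 4(i). There is also a path $(0,t')\to(x,S)$ with $t'\ge2D$. Gluing them gives a path

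$$\gamma:(0,0)\to(x,s),\qquad s\in[S-L,S].$$

This path is long, since $s\ge2D-L\ge L$.

*Step 2: the coupled zone.* Let $u\in[w_n,n^2]$, and suppose that $x\in\xi_u^{\mathbb Z^d}$. Then there is a long path $(y',u-L)\to(x,u)$, with $|y'-x|\le r$ and $u-L\ge s+D$. Gluing $\gamma$ to it shows that $x\in\xi_u^0$. As $\xi^0_u\subset\xi_u^{\mathbb Z^d}$, the two processes agree at $x$ throughout $[w_n,n^2]$.

The same argument applies at every scale $j\ge n$. Since $w_{j+1}\le j^2$, the intervals $[w_j,j^2]$ cover $[w_n,\infty)$. Hence $x\in K'_{w_n}$.

*Step 3: the essential hitting time.* Let $u\in[w_n,n^2]$. Gluing $\gamma$ to the path of duration zero at $(x,u)$ shows that $x$ is infected from $(0,0)$ at some time in $[u-L,u]$.

Consequently, if $1\le k\le\ell$ and $v_{k-1}\le w_n+(2k-2)L$, then $u_k\le w_n+(2k-1)L$. By Proposition 4(ii), either $v_k=\infty$ or $v_k\le w_n+2kL$. Since $v_0=0$ and $v_\ell=\infty$, induction gives

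$$1\le K(x)\le\ell,\qquad t(x)=u_1\le\sigma(x)\le w_n+2\ell L.$$

Finally, $T(0,x)\le t(x)$ by definition. Altogether,

$$m(0,x)-n^\beta\le t(x)\le\sigma(x)\le\kappa(x)\le m(0,x)+n^\beta+4D+2\ell L.$$

Every site belongs to $B_n$ for large $n$, so these times are always finite and in the stated order. Taking $n=|x|$ and using (9) gives (3). ∎

## 5. Asymptotic shape theorem

We now let the environment be random. The next lemma is the usual argument for first-passage percolation [4, 19], which is particularly short for bounded passage times.

**Lemma 10.** *There is a norm $\mu$ on $\mathbb R^d$ such that, for $\nu$-a.e. $\lambda$, $\delta_\lambda(0,x)=\mu(x)+o(|x|)$ as $|x|\to\infty$.*

*Proof.* Kingman's theorem [16] states that $f_k/k$ converges a.s. whenever the $f_k$ are nonnegative and integrable and satisfy $f_{j+k}\le f_j+f_k\circ\theta^j$ for a probability-preserving map $\theta$. By (2), it applies to $f_k(\lambda)=\delta_\lambda(0,kx)$ and $\theta\lambda=x.\lambda$.

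Replacing $\lambda$ by $y.\lambda$ changes $f_k$ by at most $2C|y|$. The limit is therefore invariant under all translations, and so is a.s. a constant $\mu(x)$. By dominated convergence,

$$\mu(x)=\lim_{k\to\infty}\frac{g(kx)}k,\qquad\text{where }g(x)=\int\delta_\lambda(0,x)\,d\nu(\lambda).$$

By stationarity and (2), $g$ is even and subadditive, and $c|x|\le g(x)\le C|x|$. The function $\mu$ inherits these properties and satisfies $\mu(kx)=k\mu(x)$ for integers $k\ge0$. It thus extends, by homogeneity and continuity, to a norm on $\mathbb R^d$.

Fix an integer $Q\ge1$. Given $x\ne0$, let $k=\lceil|x|/Q\rceil$. Rounding the coordinates of $x/k$ gives $y\in B_Q$ with $|x-ky|\le k$. Then

$$|\delta_\lambda(0,x)-\mu(x)|\le\max_{y\in B_Q}|\delta_\lambda(0,ky)-k\mu(y)|+2Ck.$$

The maximum is a.s. $o(k)$. So $\limsup|\delta_\lambda(0,x)-\mu(x)|/|x|\le2C/Q$, and $Q$ is arbitrary. ∎

*Proof of Theorem 1.* By Theorem 2 and Lemma 10, for $\nu$-a.e. $\lambda$ and $\overline{\mathbb P}_\lambda$-a.s., the times $t(x)\le\sigma(x)\le\kappa(x)$ are finite and all equal to $\mu(x)+o(|x|)$. This therefore holds $\overline{\mathbb P}$-a.s.

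In particular, there is a random finite $R$ such that, for all $x\in\mathbb Z^d$ and $v\in x+[0,1]^d$,

$$(1-\varepsilon/3)\mu(v)-R\le t(x)\le\kappa(x)\le(1+\varepsilon/3)\mu(v)+R.$$

Let $t$ be large. If $\mu(v)\le(1-\varepsilon)t$, then $\kappa(x)<t$, so $v\in\tilde K'_t\cap\tilde G_t$. If $t(x)\le t$, then $\mu(v)\le(1+\varepsilon)t$. This gives the first and last inclusions of (1). The second is trivial, and the third follows from $t(x)\le\sigma(x)$. ∎

## 6. Uniform controls and gluing

### 6.1. Comparison with the classical process

Let $\zeta^x$ be the classical contact process of rate $\lambda_{\min}$ started from $x$. Let $\tau$ be its lifetime, and put $\rho=\mathbb P(\tau=\infty)>0$. We use two consequences of the Bezuidenhout–Grimmett construction [2]. There are $C,c,\alpha>0$ such that, for all $t\ge0$,

$$\mathbb P(t<\tau<\infty)\le Ce^{-ct},\tag{11}$$

and, if $\zeta^x$ and $\hat\zeta^y$ are independent copies with $|x-y|\le\alpha t$,

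$$\mathbb P\big(\zeta^x_t\ne\varnothing,\ \hat\zeta^y_t\ne\varnothing,\ \zeta^x_t\cap\hat\zeta^y_t=\varnothing\big)\le Ce^{-ct}.\tag{12}$$

For (11), see [9] or [17, Part I, Theorem 2.30]. Estimate (12) is due to Durrett [9]; it is quoted in this form in [11, Section 6.3].

On an enlarged probability space, keep each bridge on $e$ independently with probability $\lambda_{\min}/\lambda_e$. Call an open path *basic* if it uses only kept bridges. Basic paths give the graphical construction of the classical process of rate $\lambda_{\min}$. A point is *ascending* if basic paths of arbitrarily large duration start from it, and *descending* if such paths end at it.

Let $|x-y|\le\alpha t$. At time $s+t$, consider the sites reached by a basic path from $(x,s)$, and the sites from which a basic path leads to $(y,s+2t)$. These two sets are independent. By time reflection, they have the laws of $\zeta^x_t$ and $\hat\zeta^y_t$. If they meet, then $(x,s)\to(y,s+2t)$. Hence (12) gives

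$$\mathbb P_\lambda\big((x,s)\to(y,s+2t)\big)\ge\rho^2-Ce^{-ct},\tag{13}$$

$$\mathbb P_\lambda\big((x,s)\text{ ascending},\ (y,s+2t)\text{ descending},\ (x,s)\not\to(y,s+2t)\big)\le Ce^{-ct}.\tag{14}$$

*Proof of Proposition 3.* Ascending points survive, which gives (a). For $M$ large, (c) follows from (13) with $2t=Mn$.

For (b), count the sequences of $k$ bridges, at increasing times in $I$, that follow a lattice walk from $x$. Their expected number is at most

$$\frac{(2d\lambda_{\max}t)^k}{k!}\le\Big(\frac{2ed\lambda_{\max}t}{k}\Big)^k.$$

This is at most $e^{-k}$ if $M\ge2e^2d\lambda_{\max}$. ∎

### 6.2. A restart procedure

An *integer point* is an element of $\mathbb Z^d\times\mathbb Z$.

**Lemma 11.** *For each integer point $(a,i)$, the following hold w.o.p.*

*(a) One of the points $(a,i),(a,i+1),\dots,(a,i+\ell^2)$ is ascending.*

*(b) If an open path of duration $\ell^2$ starts from $(a,i)$, then $(a,i)\to(a',i')$ for some ascending integer point with $i'\le i+\ell^2$.*

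*The time-reflected statements hold for descending points.*

*Proof.* For $0\le k<\ell$, let $z_k$ be a random site determined by the marks before time $i+k\ell$. Let $E_k$ be the event that a basic path of duration $\ell$ starts from $(z_k,i+k\ell)$.

The event $E_k$ is determined by the marks before time $i+(k+1)\ell$. Given the marks before time $i+k\ell$, it has probability at least $\rho$. By (11), the probability that $E_k$ occurs but $(z_k,i+k\ell)$ is not ascending is at most $Ce^{-c\ell}$. So one of the points $(z_k,i+k\ell)$ is ascending, except with probability at most

$$(1-\rho)^\ell+C\ell e^{-c\ell}.$$

For (a), take $z_k=a$. For (b), let $z_k$ be the lexicographically first site reached from $(a,i)$ at time $i+k\ell$, or $a$ if there is none. ∎

### 6.3. Proof of Proposition 4

Let $W^+=B_{2n^2}\times[-n^2,2n^2]$. W.o.p., the following hold for all integer points $(a,i),(b,j)$ of $W^+$.

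1. Every open path with times in $[i-2L,i+2L]$ that starts or ends at the site $a$ makes fewer than $r$ jumps. This follows from Proposition 3(b) and time reflection, since $r\ge4ML$ for large $n$.
2. The conclusions of Lemma 11 hold at $(a,i)$, in both directions of time.
3. If $(a,i)$ is ascending, $(b,j)$ is descending, $|a-b|\le5r$ and $j-i\ge D/2$, then $(a,i)\to(b,j)$. This follows from (14), since $5r\le\alpha D/4$ for large $n$.

The rest of the argument is deterministic. Property 1 gives (i), even for points of $W^+$.

A long path from $(y,t)\in W$ passes through an integer point of $W^+$ at time $\lceil t\rceil$, and continues for at least $\ell^2$ units of time. By Lemma 11(b), $(y,t)$ is connected to an ascending point. This proves (ii).

For (iii), we first find an ascending integer point $(a,i)$ and a time $s'\in[s,s+L]$ such that

$$(x,s')\to(a,i),\qquad|a-y|\le2r,\qquad|i-t|\le L.$$

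- Suppose that the path $(x,s)\to(y,t)$ is long. Apply Lemma 11(b) to its point at time $\lfloor t\rfloor-\ell^2$, and take $s'=s$. The bound on $|a-y|$ follows from two uses of (i).
- Otherwise $t-s<L$, so $|x-y|\le r$ by (i). Apply Lemma 11(a) at $(x,\lceil s\rceil)$, and take $a=x$ and $s'=i$.

Apply the time-reflected argument to $(y',t')\to(z,u)$. It gives a descending integer point $(b,j)$ and a time $u'\in[u-L,u]$ such that

$$(b,j)\to(z,u'),\qquad|b-y'|\le2r,\qquad|j-t'|\le L,$$

with $u'=u$ if that path is long.

Both $(a,i)$ and $(b,j)$ lie in $W^+$. They satisfy $|a-b|\le5r$ and $j-i\ge D-2L\ge D/2$. By property 3,

$$(x,s')\to(a,i)\to(b,j)\to(z,u').\qquad∎$$

## Appendix: Proof of Lemma 9

The function $\delta$ is symmetric and vanishes on the diagonal. Concatenating chains gives the triangle inequality, and $\delta(x,y)\ge b$ for $x\ne y$. The one-step chain gives the upper bound in (9).

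For the lower bound, take a chain $x_0,\dots,x_k$. Let $n_i=|x_i-x_{i-1}|$ and $n=\sum_in_i$, and let $\Sigma$ be the sum associated with this chain in the definition of $\delta$. We show by induction on $k$ that

$$m(x_0,x_k)\le\Sigma-5a\sqrt n.$$

This is clear if $n=0$, and in particular if $k=0$. Otherwise, choose $j$ such that $p=\sum_{i<j}n_i$ and $q=\sum_{i>j}n_i$ are both at most $n/2$. Two uses of (8) give

$$m(x_0,x_k)\le m(x_0,x_{j-1})+m(x_{j-1},x_j)+m(x_j,x_k)+2a\sqrt n.$$

Apply the induction hypothesis to the two outer subchains. Since $b=5\sqrt2\,a$, we obtain

$$m(x_0,x_k)\le\Sigma+2a\sqrt n-5a\big(\sqrt p+\sqrt q+\sqrt{2n_j}\big).$$

As $p,q\le n/2$ and $n_j\le n$,

$$\sqrt p+\sqrt q+\sqrt{2n_j}\ge(p+q+n_j)\sqrt{2/n}=\sqrt{2n}.$$

The inequality $5\sqrt2-2>5$ completes the induction. ∎
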